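\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\lgc}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Fr}{\ensuremath{\mathsf{F}}}
\newcommand{\EF}{\ensuremath{\mathsf{EF}}}
\newcommand{\SF}{\ensuremath{\mathsf{SF}}}
\newcommand{\eFregeRed}{\ensuremath{\mathsf{eFrege}{+}\forall\mathsf{red}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\PLSpoly}{\mathsf{PLS/poly}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Bounded Branching and Substitution are Barriers\\ for Non-Classical Frege Lower Bounds}
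\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended Frege has exponential lower bounds in every transitive modal or superintuitionistic logic of unbounded branching. It has been open whether lower bounds remain within reach once branching is bounded, or once substitution is allowed. We show that in both cases they require a breakthrough. A superpolynomial lower bound on extended Frege for a basic logic of bounded branching, such as $\lgc{T}_k$ or $\lgc{K4BB}_k$, or on substitution Frege for \lgc{IPC}, \lgc{K}, \lgc{K4}, \lgc{S4}, \lgc{GL} or \lgc{Grz}, implies either $\PSPACE\not\subseteq\Ppoly$ or a superpolynomial lower bound on classical extended Frege.

The proofs adapt a method from QBF proof complexity, in which circuits describing a strategy are verified piece by piece in classical logic. We also prove a partial converse: in the logics of bounded branching, extended Frege does not simulate substitution Frege unless $\PSPACE$ reduces non-uniformly to polynomial local search.
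\end{abstract}

\section{Introduction}

Superpolynomial lower bounds for Frege and extended Frege (\EF) systems in classical logic are a long-standing goal of proof complexity~\cite{CR79}. In non-classical logics more is known. Hrube\v{s}~\cite{Hru07a,Hru07b,Hru09} used monotone interpolation to prove exponential \EF\ lower bounds for intuitionistic logic (\lgc{IPC}) and for basic modal logics. Je\v{r}\'abek~\cite{Jer09} extended them to all superintuitionistic and transitive modal logics of \emph{unbounded branching}, and showed that the hard formulas have short proofs in substitution Frege (\SF). At the other extreme, he showed that for the basic logics of \emph{bounded width}, both \EF\ and \SF\ are in a suitable sense equivalent to classical \EF.

Two cases have resisted these methods. The first consists of the logics in between, which have bounded branching but unbounded width. Je\v{r}\'abek asked what happens there, and whether a sharp boundary separates the logics with unconditional lower bounds from those where lower bounds would have classical consequences~\cite[Section~1]{Jer23} (cf.~\cite[Problem~7.1]{Jer09}). The strongest results so far are those of~\cite{Jer23}, which separate \EF\ from \SF\ in these logics under assumptions weaker than $\PSPACE\neq\NP$. Unconditional lower bounds and separations were left open. The second case is \SF\ itself, for which no unconditional superpolynomial lower bound is known in \lgc{IPC} or in the basic modal logics. To our knowledge, in neither case was a lower bound known to imply any open statement of classical complexity theory.

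For quantified Boolean formulas (QBF) the corresponding question has an answer. Beyersdorff et al.~\cite{BBCP20} showed that extended QBF Frege (\eFregeRed) has a superpolynomial lower bound exactly when $\PSPACE\not\subseteq\Ppoly$ or classical \EF\ has one.

In this work we prove that both open cases lie behind the same barrier. If \eFregeRed\ is polynomially bounded, then so is \EF\ for the Gabbay--de Jongh logics $\lgc{T}_k$ and for $\lgc{K4BB}_k$, $\lgc{S4BB}_k$, $\lgc{GLBB}_k$ and $\lgc{GrzBB}_k$, and so is \SF\ for \lgc{IPC}, \lgc{K}, \lgc{K4}, \lgc{S4}, \lgc{GL} and \lgc{Grz}. Among the basic logics, unbounded branching is thus exactly the condition under which \EF\ lower bounds can be had without solving a major classical problem (Figure~\ref{fig}). The same barrier applies to separating \EF\ from \SF\ under bounded branching. In the other direction, we obtain that separation from the assumption $\PSPACE\not\subseteq\PLSpoly$. We do not prove any unconditional lower bound.

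\begin{figure}[h]
\centering
\begin{tabular}{lll}
\hline
basic logics of & \EF & \SF\\
\hline
unbounded branching & exponential bound~\cite{Hru09,Jer09} & barrier (Theorems~\ref{thm:K}, \ref{thm:sf})\\
bounded branching & barrier (Theorem~\ref{thm:ef}) & barrier (Theorem~\ref{thm:ef})\\
bounded width & as classical \EF~\cite{Jer09} & as classical \EF~\cite{Jer09}\\
\hline
\end{tabular}
\caption{Status of lower bounds. ``Barrier'' means that a superpolynomial lower bound implies one for \eFregeRed.}\label{fig}
\end{figure}

Our starting point is the method by which Chew and Slivovsky~\cite{CS24}, building on~\cite{BBCP20,Che21}, simulate QBF calculi in \eFregeRed. They attach circuits to each line of a proof and verify these local strategies inductively in classical \EF. The non-classical rule is needed only at the end, where variables that copy the strategy are removed by substituting constants. We attach circuits to the stages of a model-building game instead. They describe the positions from which a model can be completed, and they too are verified inductively by classical reasoning. In \SF\ each stage can be closed in the same way as in~\cite{CS24}. The rigid variables that we use for this go back to the \SF\ upper bounds of~\cite{Jer09}.

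In \EF\ that closing step is unavailable, and the lower bounds of Hrube\v{s} show that in general nothing can replace it. Our main new ingredient, Lemma~\ref{lem:fusion}, shows that bounded branching does replace it. Polynomially many instances of the branching axiom, fixed in advance, let a point reconstruct inputs that behave like its immediate successors. The lemma is in the spirit of the fusion method of Razborov and Karchmer~\cite{Raz89,Kar93}. We also use Friedman's translation~\cite{Fri78} and Berkowitz's slice functions~\cite{Ber82}, whose use in proof complexity goes back to~\cite{AGP02,Jer09}.

Section~\ref{sec:prelim} fixes the logics and proof systems. Section~\ref{sec:K} treats \SF\ for \lgc{K}, where the argument is simplest. Section~\ref{sec:ef} proves the main result on bounded branching, and Section~\ref{sec:sf} adapts it to \SF\ for the transitive logics. Section~\ref{sec:pls} contains the converse.

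\section{Preliminaries}\label{sec:prelim}

\subsection{Modal and Intuitionistic Logics}

Intuitionistic formulas use $\wedge,\vee,\to,\top,\bot$. Modal formulas add $\Box$, and $\boxdot A$ abbreviates $A\wedge\Box A$. All Kripke models are finite, and outside Section~\ref{sec:K} they are transitive. We write $w\le v$ if $w=v$ or $w$ sees $v$. The \emph{cluster} of $w$ is $\{v: w\le v\le w\}$. A point $v\ge w$ outside this cluster is \emph{strictly above} $w$. A frame has \emph{branching at most $k$} if each cluster has at most $k$ immediate successor clusters. Intuitionistic models are partial orders with upward closed valuations.

The \emph{base logics} are \lgc{IPC}, \lgc{K4}, \lgc{S4}, \lgc{GL} and \lgc{Grz}. They are sound and complete for, respectively, the finite intuitionistic, transitive, reflexive transitive, irreflexive transitive, and partially ordered frames~\cite{CZ97}. Fix $k\ge2$. The \emph{bounded branching logics} are $\lgc{T}_k$, which extends \lgc{IPC} by one axiom, and the extensions of the four modal base logics by the axiom $\lgc{BB}_k$ of~\cite{Jer23}. We need only the following property of these axioms.

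\begin{fact}[{\cite{GdJ74,CZ97}, \cite[Section 2.1]{Jer23}}]\label{fact}
$\lgc{T}_k$ is the logic of the finite intuitionistic frames of branching at most $k$. $\lgc{K4BB}_k$ is the logic of the finite transitive frames of branching at most $k$.
\end{fact}

An \emph{$L$-model} is a finite model on a frame of the base logic of $L$, with branching at most $k$ if $L$ is a bounded branching logic. Theorems of $L$ hold in all $L$-models.

\subsection{Proof Systems}

The Frege system $L$-\Fr\ has finitely many axiom schemes, modus ponens and, for modal $L$, necessitation. $L$-\EF\ adds extension axioms, and $L$-\SF\ adds the rule of substitution. Proofs are dag-like. We use the standard equivalent presentations in which the lines of \EF\ and \SF\ proofs are circuits~\cite{Jer09,Jer23}. A circuit is turned into a formula by taking its gate definitions as hypotheses, boxed where necessary. In particular, $L$-\SF\ simulates $L$-\EF. Classical logic is denoted \lgc{CPC}.

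A system is \emph{p-bounded} if every theorem $\varphi$ has a proof of size polynomial in $|\varphi|$. Throughout Sections~\ref{sec:K}--\ref{sec:sf} we assume
\begin{equation}\tag{H}\label{H}
\PSPACE\subseteq\Ppoly\quad\text{and}\quad\lgc{CPC}\text{-}\EF\text{ is p-bounded.}
\end{equation}
By~\cite{BBCP20}, \eqref{H} holds if and only if \eFregeRed\ is p-bounded. \emph{Short} means of size polynomial in the formula $\varphi$ to be proved, with $L$ and $k$ fixed. Under~\eqref{H}, every $\PSPACE$ predicate has short circuits, and every tautological consequence between short circuits has a short classical proof.

\subsection{Slice Functions}

For $a\in\{0,1\}^m$ let $|a|$ be its number of ones, called its \emph{weight}. Vectors are compared and met coordinatewise, and the empty meet is the all-ones vector. Let $\Th_t(a)=1$ iff $|a|\ge t$. For a predicate $C$ on $\{0,1\}^m$ put
\[
C^{[t]}=\Th_{t+1}\vee(\Th_t\wedge C).
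\]
A circuit for $C$ yields a \emph{monotone} circuit for $C^{[t]}$ of polynomially related size~\cite{Ber82}. To obtain it, push negations to the inputs and replace $\neg x_i$ by $\Th_t$ of the other variables, which is correct on weight $t$. Threshold functions have monotone formulas of polynomial size~\cite{Val84}, so the same holds for formulas.

\section{Substitution Frege for K is as Hard to Bound as \eFregeRed}\label{sec:K}

We start with the logic \lgc{K} of all finite frames. Here the stages are simply the levels of modal depth.

\begin{thm}\label{thm:K}
If \eqref{H} holds, then \lgc{K}-\SF\ is p-bounded.
\end{thm}

For each level we write down an invariant saying that the boxed formulas on that level take a realisable combination of values. It is first proved for fresh variables that copy these values. The variables are then removed one at a time.

\begin{proof}
Let $\varphi\in\lgc{K}$.

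\step{Definition of the invariants.} Let $J_d$ index the formulas $\theta_j$ such that $\Box\theta_j$ occurs in $\varphi$ under exactly $d$ boxes. For $i\in J_d$ and $y\in\{0,1\}^{J_d}$, let $M_i(y)=1$ iff $\bigwedge_{y_j=1}\theta_j\to\theta_i$ belongs to \lgc{K}. This is a $\PSPACE$ predicate~\cite{Lad77}, so it has a short circuit. Put
\[
I_d=\bigwedge_{i\in J_d}\bigl(M_i((\Box\theta_j)_{j\in J_d})\to\Box\theta_i\bigr).
\]
Consider a truth assignment to the variables and to the $\Box\theta_j$, $j\in J_d$, that satisfies $I_d$. For each false $\Box\theta_i$ there is a point of some model that refutes $\theta_i$ and satisfies every $\theta_j$ for which $\Box\theta_j$ is true. A new point that sees just these points realises the assignment. Hence any theorem of \lgc{K} that is a Boolean combination of variables and of these boxed formulas is a tautological consequence of $I_d$.

\step{Induction Hypothesis:} $I_{d+1}$ has been derived.

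\step{Base Case:} $J_d$ is empty once $d$ reaches the modal depth of $\varphi$, and then $I_d=\top$.

\step{Inductive Step:} Take fresh variables $y_j$ for $j\in J_d$. For every value of $y$, the circuit
\[
M_i(y)\wedge\bigwedge_j(y_j\to\theta_j)\to\theta_i
\]
becomes a theorem of \lgc{K}. It is therefore a tautological consequence of $I_{d+1}$, and we derive it.

Let $\rho_j=(y_j\to\Box y_j)\wedge(\neg y_j\to\Box\neg y_j)$. By induction on gates, $\bigwedge_j\rho_j$ implies $(g\to\Box g)\wedge(\neg g\to\Box\neg g)$ for each gate $g$ of $M_i(y)$. Also $\rho_j\wedge(y_j\to\Box\theta_j)$ implies $\Box(y_j\to\theta_j)$. Necessitation and distribution now give
\[
\bigwedge_j\rho_j\wedge M_i(y)\wedge\bigwedge_j(y_j\to\Box\theta_j)\to\Box\theta_i .
\]
Writing $D_j=\rho_j\wedge(y_j\leftrightarrow\Box\theta_j)$, we obtain $I_d\vee\bigvee_j\neg D_j$ classically.

\step{Reduction:} The variable $y_j$ occurs only in $D_j$. Substituting $\top$ for it makes $D_j$ equivalent to $\Box\theta_j$, and substituting $\bot$ makes $D_j$ equivalent to $\neg\Box\theta_j$. The two instances together give the disjunction without $\neg D_j$. Doing this for each $j$ leaves $I_d$.

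Finally, $\varphi$ is a tautological consequence of $I_0$. There are at most $|\varphi|$ levels, and each adds a short derivation.
\end{proof}

\section{Extended Frege for Bounded Branching is as Hard to Bound as \eFregeRed}\label{sec:ef}

In this section $L$ is a base logic or a bounded branching logic, and derivations are in $L$-\EF. We will say where the bound on branching is used.

\subsection{Reasoning at Final Points}

We treat modal and intuitionistic logics together. Let $A\Rightarrow B$ mean $\boxdot(A\to B)$ in the modal case and $A\to B$ in the intuitionistic case. A modal circuit is \emph{persistent} if it is built by $\wedge$ and $\vee$ from constants and circuits $\boxdot A$. Every intuitionistic circuit counts as persistent. Persistent circuits define upward closed sets, so they are constant on clusters.

A \emph{scheme} is a fixed formula in which some variables are reserved for persistent circuits. Suppose that a scheme holds in all finite models of the base logic whenever these variables denote upward closed sets. Then its instances have short proofs. In the intuitionistic case this is just completeness. In the modal case, replace each reserved variable $p$ by $\boxdot p$, apply completeness, substitute, and use $A\leftrightarrow\boxdot A$, which for persistent $A$ is proved by induction on gates. By Fact~\ref{fact}, in a bounded branching logic we may likewise use schemes that hold in all finite models of branching at most $k$. Only finitely many schemes occur below.

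Let $Z$ be persistent. A point is \emph{$Z$-final} if $Z$ fails there and holds at all points strictly above it. If $Z$ fails at $w$, then some $v\ge w$ is $Z$-final. All points in the cluster of a $Z$-final point are $Z$-final.

An \emph{assertion} is a classical circuit over $\wedge,\vee,\neg,\top,\bot$ whose inputs have the form $[A]$, for circuits $A$ in the language of $L$. At a point $w$, the input $[A]$ has the truth value of $A$ at $w$. In the modal case the brackets can be erased, and tautological consequence treats variables and boxed circuits as atoms. For an assertion $X$ define
\[
\Fin_Z(X)=(X^Z\Rightarrow Z)\Rightarrow Z .
\]
In the modal case $X^Z=\boxdot(Z\vee X)$. In the intuitionistic case $X^Z$ is obtained by erasing the brackets and translating each classical negation $\neg Y$ as $Y^Z\to Z$.

\begin{lem}\label{lem:fin}
$\Fin_Z(X)$ holds at $w$ if and only if $X$ is true at every $Z$-final point $v\ge w$.
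\end{lem}

\begin{proof}
At a $Z$-final point $v$, the circuit $X^Z$ holds iff $X$ is true throughout the cluster of $v$. In the modal case this is immediate. In the intuitionistic case it follows by induction on $X$, since $A\to Z$ holds at $v$ iff $A$ fails at $v$.

Now $\Fin_Z(X)$ fails at $w$ iff some $u\ge w$ satisfies $X^Z\Rightarrow Z$ and refutes $Z$. Given such a point $u$, the circuit $X^Z$ fails at any $Z$-final $v\ge u$. Conversely, if $X^Z$ fails at a $Z$-final $v\ge w$, then it fails on the whole cluster of $v$, and we can take $u=v$.
\end{proof}

We say that $X$ is \emph{established} for $Z$ once $\Fin_Z(X)$ has been derived.

\begin{lem}\label{lem:rules}
Each of the following takes a short derivation.
\begin{enumerate}
\item[(a)] Establishing a tautological consequence of established assertions.
\item[(b)] Establishing $[A]$ for a derived circuit $A$.
\item[(c)] Deriving $A\to Z$, when $A$ is persistent and $[A]\to[Z]$ is established.
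\item[(d)] Establishing an instance of a fixed assertion that is true at all $Z$-final points.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a short classical circuit derivation, which exists by~\eqref{H}, and replace each line $Y$ by $\Fin_Z(Y)$. For each of the finitely many classical rules $Y_1,\dots,Y_r/Y_0$, the scheme $\bigwedge_{i\ge1}\Fin_Z(Y_i)\to\Fin_Z(Y_0)$ is valid by Lemma~\ref{lem:fin}. The translation commutes with substitution of assertions, so each translated step follows from an instance of one of these schemes.

For (b), use $(\top\Rightarrow A)\to\Fin_Z([A])$. For (c), use $\Fin_Z([A]\to[Z])\to(A\to Z)$. The latter is valid because, if $A$ holds and $Z$ fails at $w$, the same is true at a $Z$-final point above $w$. Item (d) is immediate from Lemma~\ref{lem:fin}.
\end{proof}

By (d) we can establish
\begin{equation}\label{eq:gates}
[A\wedge B]\leftrightarrow[A]\wedge[B],\quad [A\vee B]\leftrightarrow[A]\vee[B],\quad [\top],\quad\neg[\bot],\quad [A\to B]\to([A]\to[B]).
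\end{equation}
Applied to each gate, these give $[g(\vec P)]\leftrightarrow g([P_1],\dots,[P_m])$ for any monotone circuit $g$. We use~\eqref{eq:gates} freely from now on.

\begin{lem}\label{lem:mono}
Let $\vec P$ be persistent, and let $U\subseteq\{0,1\}^m$ be defined by inequalities $g_e\le h_e$ between monotone circuits. Suppose that every $g_e(\vec P)\to h_e(\vec P)$ has been derived. If $g$ and $h$ are monotone circuits with $g\le h$ on $U$, then $g(\vec P)\to h(\vec P)$ has a short derivation.
\end{lem}

\begin{proof}
Take $Z=h(\vec P)$. By Lemma~\ref{lem:rules}(b) and~\eqref{eq:gates} we establish assertions that place $([P_1],\dots,[P_m])$ in $U$. Then $[g(\vec P)]\to[Z]$ is a tautological consequence of established assertions. Apply (a) and (c).
\end{proof}

Once $Z$ is fixed, we write $\nabla A$ for $Z\Rightarrow A$. If $A$ is persistent and $w$ is $Z$-final, then $\nabla A$ holds at $w$ iff $A$ holds at all points strictly above $w$. So for persistent $A$ we can establish
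\begin{equation}\label{eq:pers}
[A]\to[\nabla A],\qquad[\nabla Z],\qquad[\nabla\top].
\end{equation}
In a bounded branching logic we can also establish, for persistent $A_0,\dots,A_k$,
\begin{equation}\label{eq:prime}
\Bigl[\nabla\bigvee_{j\le k}A_j\Bigr]\to\bigvee_{i\le k}\Bigl[\nabla\bigvee_{j\ne i}A_j\Bigr].
\end{equation}
To see this, choose for each immediate successor cluster one $A_j$ that holds there. At most $k$ indices are chosen, so some index $i$ can be left out. This is the only non-classical consequence of bounded branching that we use.

\subsection{Local Invariants}

Fix $\varphi\in L$. We define persistent formulas $P_1,\dots,P_m$, and call the vector of their truth values at a point its \emph{type}. We also define a relation $R(b,c)$. It says that a new root of type $b$ can be placed below models whose root types have meet $c$.

\step{Intuitionistic case.} The $P_j$ are the subformulas of $\varphi$, with $P_1=\varphi$. Let $R(b,c)$ hold if $b\le c$, the vector $b$ respects the truth tables of $\wedge,\vee,\top,\bot$, and $b_i=c_i\wedge(\neg b_j\vee b_l)$ whenever $P_i$ is $P_j\to P_l$.

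\step{Modal case.} Let $\theta_1=\varphi$, let $\theta_2,\dots,\theta_m$ be the formulas $\theta$ such that $\Box\theta$ occurs in $\varphi$, and put $P_j=\boxdot\theta_j$. For an assignment $v$ to the variables and $d\in\{0,1\}^m$, let $\theta_i(v,d)$ be the value of $\theta_i$ when each outermost $\Box\theta_j$ is given the value $d_j$. Let $V(b)$ be the set of $v$ with $\theta_j(v,b)\ge b_j$ for all $j$. Let $E_i(b)$ say that $\theta_i(v,b)=0$ for some $v\in V(b)$. There are three kinds of root:
\begin{itemize}
\item \emph{an irreflexive point:} for some $v$, $b_j=c_j\wedge\theta_j(v,c)$ for all $j$;
\item \emph{a reflexive point:} for some $v$, $b_j=c_j\wedge\theta_j(v,b)$ for all $j$;
\item \emph{a reflexive cluster:} $b\le c$, $V(b)\ne\emptyset$, and $E_i(b)$ holds whenever $b_i<c_i$.
\end{itemize}
Let $R(b,c)$ be the first condition over \lgc{GL}, the second over \lgc{Grz}, the third over \lgc{S4}, and the disjunction of the first and third over \lgc{K4}.

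\medskip
Define $Q\subseteq\{0,1\}^m$ by recursion on decreasing weight. We put $b\in Q$ iff there are $a^1,\dots,a^r\in Q$, all of weight greater than $|b|$, with $R(b,a^1\wedge\dots\wedge a^r)$. Here $0\le r\le k$ for a bounded branching logic, and $0\le r\le m$ for a base logic. One can view $Q$ as the winning region of a player who has to name the successor types, while the opponent picks one of them to continue with.

\begin{lem}\label{lem:Q}
Membership in $Q$ is decidable in space polynomial in $|\varphi|$. Every $b\in Q$ has $b_1=1$.
\end{lem}

\begin{proof}
The recursion has depth at most $m+1$, and each level needs polynomial space. Since $\varphi\in L$, it now suffices to show that every $b\in Q$ is the type of a root of an $L$-model.

Take disjoint rooted models for $a^1,\dots,a^r$ by induction, let $c$ be the meet of these types, and add a new root cluster. In the intuitionistic case we add one point, with its variables valued by $b$. The valuation is upward closed because $b\le c$, and $R$ restates the Kripke clauses.

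In the modal case, $\theta_j$ holds at all old points iff $c_j=1$. An irreflexive root valued by $v$ gives $\Box\theta_j$ the value $c_j$, and so has type $b$. For the other two kinds we add a reflexive point valued by $v$, or a reflexive cluster with one point for each member of $V(b)$. By induction on the size of $\theta_j$, the new points give $\Box\theta_j$ the value $b_j$. In the cluster case, if $b_j=1$ then $c_j=1$ and $\theta_j$ holds on the cluster, while if $b_j=0$ then $c_j=0$ or $E_j(b)$ supplies a point refuting $\theta_j$. So the type is again $b$.
\end{proof}

By~\eqref{H} we may fix short monotone circuits for $\Th_t$ and $Q^{[t]}$, for $0\le t\le m$. Put
\[
S_t=\Th_t(\vec P),\qquad Z_t=Q^{[t]}(\vec P).
\]
The \emph{local invariant} of stage $t$ is $S_t\to Z_t$. It says that a type of weight exactly $t$ lies in $Q$. The central step is to pass from one stage to the next.

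\begin{lem}\label{lem:step}
Let $L$ be a bounded branching logic. If $S_s\to Z_s$ has been derived for all $s>t$, then $S_t\to Z_t$ has a short derivation.
\end{lem}

The proof needs two further lemmas, one on the root and one on its successors. Fix $t$ and put
\[
Z=Z_t,\qquad b_j=[P_j],\qquad c_j=[\nabla P_j],\qquad U=\{a:\Th_s(a)\le Q^{[s]}(a)\text{ for all }s>t\}.
\]
Thus $U$ consists of $Q$ together with all vectors of weight at most $t$.

\subsubsection{The Root}

\begin{lem}\label{lem:root}
In any of our logics, a short derivation establishes assertions with the following property. Every truth assignment that satisfies them has $b\le c$, and if $|b|=t$ it also has $R(b,c)$.
\end{lem}

\begin{proof}
We get $b\le c$ from~\eqref{eq:pers}. In the intuitionistic case the rest follows from~\eqref{eq:gates} and
\[
[A\to B]\leftrightarrow[\nabla(A\to B)]\wedge([A]\to[B]),
\]
which is true at $Z$-final points.

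In the modal case, a $Z$-final point satisfies $\Box Z$ iff it is irreflexive. So for each $j$ we can establish
\begin{equation}\label{eq:modal}
\Box Z\to(\Box\theta_j\leftrightarrow\nabla P_j),\qquad\neg\Box Z\to(\Box\theta_j\leftrightarrow P_j).
\end{equation}
Over \lgc{GL} we also establish $\Box Z$, and over \lgc{S4} and \lgc{Grz} we establish $\neg\Box Z$. Over \lgc{Grz} we add $P_j\leftrightarrow\theta_j\wedge\nabla P_j$.

Consider an assignment that satisfies these assertions, and let $v$ be its restriction to the variables. If $\Box Z$ is true, then each $\Box\theta_j$ has value $c_j$, which gives the condition for an irreflexive point. Otherwise each $\Box\theta_j$ has value $b_j$. This gives $v\in V(b)$, and over \lgc{Grz} it gives the condition for a reflexive point.

It remains to obtain $E_i(b)$ when $\Box Z$ is false and $b_i<c_i$. By~\eqref{H} there is a short monotone circuit for $E_i^{[t]}$. Put $E=E_i^{[t]}(\vec P)$. By the previous paragraph, $S_t\wedge\neg\Box Z\wedge\neg\theta_i\to E$ is a tautological consequence of~\eqref{eq:modal}, so we establish it. Now apply the following scheme, in which $S$, $E$ and $Z$ are persistent:
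\[
\Fin_Z(S\wedge\neg\Box Z\wedge\neg\theta\to E)\to\Fin_Z(S\wedge\neg\Box Z\wedge\nabla{\boxdot\theta}\wedge\neg{\boxdot\theta}\to E).
\]
To check it, let $w$ be $Z$-final and satisfy $S\wedge\neg\Box Z\wedge\nabla{\boxdot\theta}\wedge\neg{\boxdot\theta}$. Then $\theta$ fails at some point $u$ in the cluster of $w$. The point $u$ is $Z$-final and satisfies $S\wedge\neg\Box Z$. So $E$ holds at $u$, and hence at $w$.

We have thus established $S_t\wedge\neg\Box Z\wedge c_i\wedge\neg b_i\to E$. If $|b|=t$, then $S_t$ is true and $E$ has value $E_i(b)$.
\end{proof}

\subsubsection{The Successors}

The next lemma is purely combinatorial. Let $\mathcal G$ be a finite set of monotone circuits in $x_1,\dots,x_m$ that is closed under subcircuits. Assume that it contains the variables, the constants, and both sides of each inequality defining $U$. We identify a circuit with the subset of $U$ that it accepts. For $\Gamma\subseteq\mathcal G$, let $\Lambda(\Gamma)$ be the closure of $\Gamma\cup\{\emptyset,U\}$ under $\cap$ and $\cup$.

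\begin{lem}\label{lem:fusion}
Let $f$ be a $\{0,1\}$-valued function on the union of the lattices $\Lambda(\Gamma)$ with $|\Gamma|\le2k$. Suppose that within each of these lattices:
\begin{enumerate}
\item[(i)] $f(U)=1$, and $A\cap B\subseteq C$ implies $f(A)\wedge f(B)\le f(C)$;
\item[(ii)] if $f(A_0\cup\dots\cup A_k)=1$, then $f(\bigcup_{j\ne i}A_j)=1$ for some $i$.
\end{enumerate}
Then there are $a^1,\dots,a^r\in U$, with $0\le r\le k$, such that $f(g)=g(a^1)\wedge\dots\wedge g(a^r)$ for every $g\in\mathcal G$.
\end{lem}

\begin{proof}
By (i), on each of the lattices $f$ is monotone and preserves intersections. If $f(\emptyset)=1$, then $f$ is constantly $1$ and we take $r=0$. So assume $f(\emptyset)=0$.

Call $A_1,\dots,A_r$ an \emph{$r$-cover} if these sets lie in some $\Lambda(\Gamma)$ with $|\Gamma|\le2r-2$, their union has value $1$, and each $B_i=\bigcup_{j\ne i}A_j$ has value $0$. The set $U$ is a $1$-cover, and by (ii) there is no $(k+1)$-cover. Fix an $r$-cover with $r\le k$ as large as possible. Then there is no $(r+1)$-cover. Put
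\[
f_i(g)=f(g\cup B_i).
\]
Each argument below takes place in the lattice generated by $\Gamma$ and at most two more members of $\mathcal G$, so (i) applies.

\step{Each $f_i$ preserves unions.} Otherwise there are $g,h\in\mathcal G$ with $f(g\cup h\cup B_i)=1$ and $f(g\cup B_i)=f(h\cup B_i)=0$. Replace $A_i$ by the two sets $g\cap A_i$ and $h\cap A_i$. The union of the new family is $(g\cup h\cup B_i)\cap(A_i\cup B_i)$, which has value $1$. Omitting one of the two new sets leaves a subset of $h\cup B_i$ or of $g\cup B_i$. Omitting some $A_j$ leaves a subset of $B_j$. So we have an $(r+1)$-cover, a contradiction.

\step{Each $f_i$ is evaluation at a point of $U$.} By distributivity $f_i$ preserves intersections, and $f_i(\top)=1$ and $f_i(\bot)=0$. Let $a^i=(f_i(x_1),\dots,f_i(x_m))$. By induction on gates, $f_i(g)=g(a^i)$ for all $g\in\mathcal G$. If $g\le h$ is one of the inequalities defining $U$, then $g\subseteq h$ as subsets of $U$. Hence $g(a^i)\le h(a^i)$, and so $a^i\in U$.

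\step{The points determine $f$.} Monotonicity gives $f(g)\le f_i(g)$. Suppose that $f(g)=0$ while all $f_i(g)=1$. Let $D=\bigcap_iB_i$, so that $f(g\cup D)=1$. Consider the family
\[
g\cap A_1,\ \dots,\ g\cap A_r,\ D .
\]
Its union contains $(g\cup D)\cap\bigcup_iA_i$, and so has value $1$. Omitting $D$ leaves a subset of $g$. Omitting $g\cap A_i$ leaves a subset of $B_i$. This is again an $(r+1)$-cover, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\mathcal G$ consist of the variables, the constants, and all subcircuits of the circuits $\Th_s$ and $Q^{[s]}$. Let $\mathcal T$ be the set of $\wedge,\vee$-terms with at most $\kappa$ leaves from $\mathcal G$. We choose the constant $\kappa=\kappa(k)$ large enough to include every disjunction of $k+1$ disjunctive normal forms over $2k$ members of $\mathcal G$. Then $\mathcal T$ has polynomial size and represents every set in the domain of Lemma~\ref{lem:fusion}. For $A\in\mathcal T$, write $f(A)$ for the input $[\nabla A(\vec P)]$.

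\step{Establishing the hypotheses.} Take any $A,B,C\in\mathcal T$ with $A\wedge B\le C$ on $U$. The invariants for $s>t$ and Lemma~\ref{lem:mono} give $A(\vec P)\wedge B(\vec P)\to C(\vec P)$. A fixed number of further steps gives $\nabla A(\vec P)\wedge\nabla B(\vec P)\to\nabla C(\vec P)$. So we establish $f(A)\wedge f(B)\to f(C)$ for all such triples. We also establish~\eqref{eq:pers}, the instances of~\eqref{eq:prime} for all $(k+1)$-tuples of the normal forms, and the assertions of Lemma~\ref{lem:root}. This makes polynomially many short derivations.

\step{The classical step.} We claim that $[S_t]\to[Z]$ is a tautological consequence of what has been established. Suppose that some truth assignment satisfies the established assertions and $[S_t]$, but not $[Z]$. By~\eqref{eq:gates} we have $|b|=t$ and $Q^{[t]}(b)=0$, so $b\notin Q$. Lemma~\ref{lem:root} gives $b\le c$ and $R(b,c)$.

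Terms that define the same subset of $U$ receive the same value of $f$, and $f$ satisfies (i) and (ii). Let $a^1,\dots,a^r\in U$ be given by Lemma~\ref{lem:fusion}. Since $f(x_j)=c_j$, their meet is $c$, and so $a^i\ge b$ for each $i$. Since $f(Q^{[t]})=[\nabla Z]=1$, we have $Q^{[t]}(a^i)=1$, and so $a^i\ne b$. Therefore $|a^i|>t$, which together with $a^i\in U$ gives $a^i\in Q$. But then $b\in Q$ by definition, a contradiction.

Lemma~\ref{lem:rules}(a) and (c) now yield $S_t\to Z_t$.
\end{proof}

\begin{thm}\label{thm:ef}
Let $L$ be $\lgc{T}_k$, $\lgc{K4BB}_k$, $\lgc{S4BB}_k$, $\lgc{GLBB}_k$ or $\lgc{GrzBB}_k$. If \eqref{H} holds, then $L$-\EF\ is p-bounded.
\end{thm}

\begin{proof}
Let $\varphi\in L$. Apply Lemma~\ref{lem:step} for $t=m,m-1,\dots,0$. A stage uses only the conclusions of earlier stages, so the sizes of the $m+1$ derivations add up to a polynomial.

The inequalities $\Th_t\le Q^{[t]}$, for $0\le t\le m$, define exactly $Q$. By Lemma~\ref{lem:Q} we have $\top\le x_1$ on $Q$. So Lemma~\ref{lem:mono} derives $P_1$, which is $\varphi$ or $\boxdot\varphi$.
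\end{proof}

\begin{cor}
For the same logics, if $\PSPACE$ has polynomial-size formulas and \lgc{CPC}-\Fr\ is p-bounded, then $L$-\Fr\ is p-bounded.
\end{cor}

\begin{proof}
The predicates $\Th_t$, $Q^{[t]}$ and $E_i^{[t]}$ now have short monotone formulas, and the classical derivations in Lemma~\ref{lem:rules}(a) consist of formulas. Every line of our proof is obtained from these and from $\varphi$ by a bounded number of substitutions and translations $\Fin_Z$, each of which increases formula size polynomially.
\end{proof}

The modal lower bounds of Hrube\v{s} count modal steps only. For that measure the classical half of~\eqref{H} is not needed.

\begin{cor}
Let $L$ be a modal bounded branching logic. If $\PSPACE\subseteq\Ppoly$, then every theorem of $L$ has a proof with polynomially many uses of modal axioms and necessitation.
\end{cor}

\begin{proof}
Short classical proofs were assumed only in Lemma~\ref{lem:rules}(a). To establish a tautological consequence $X$ of $X_1,\dots,X_N$, we can instead prove $X_1\to(\dots\to(X_N\to X))$ by a classical proof of any length. We then apply (b) and $N$ instances of the scheme for modus ponens under $\Fin_Z$.
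\end{proof}

\section{Substitution Frege for the Base Logics is as Hard to Bound as \eFregeRed}\label{sec:sf}

Without a bound on branching we lose~\eqref{eq:prime}. With substitution, the reduction step of Section~\ref{sec:K} can take its place. For a variable $y$ define the persistent literals
\[
y^+=(\top\Rightarrow y),\qquad y^-=(y\Rightarrow\bot).
\]
The formula $y^+\wedge y^-\to\bot$ is a theorem.

\begin{thm}\label{thm:sf}
Let $L$ be \lgc{IPC}, \lgc{K4}, \lgc{S4}, \lgc{GL} or \lgc{Grz}. If \eqref{H} holds, then $L$-\SF\ is p-bounded.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:ef}. As in Theorem~\ref{thm:ef}, it suffices to derive $S_t\to Z_t$ from the invariants for $s>t$.

\step{Definition of the circuits.} Let $M_i(y)=1$ iff every $a\in U$ with $a\ge y$ and $Q^{[t]}(a)=1$ has $a_i=1$. This is a $\PSPACE$ predicate. Take a short circuit for it with negations only at the inputs. Let $M_i^*$ be the result of replacing $y_j$ by $y_j^+$ and $\neg y_j$ by $y_j^-$, where the variables $y_j$ are fresh.

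We apply Lemma~\ref{lem:mono} to $\vec P$ and the literals $y_j^\pm$, using the earlier invariants and the theorems $y_j^+\wedge y_j^-\to\bot$. It yields
\[
M_i^*\wedge\bigwedge_j(y_j^-\vee P_j)\wedge Z\to P_i .
\]
To check the hypothesis of that lemma, take values that satisfy the left side. Let $a\in U$ be the values of $\vec P$, and let $e_j$ be the complement of the value of $y_j^-$. The value of $y_j^+$ is at most $e_j$, so $M_i(e)=1$ by monotonicity of $M_i^*$. Also $a\ge e$ and $Q^{[t]}(a)=1$. Hence $a_i=1$.

Since $\nabla P_j\wedge Z\to P_j$ is a theorem, we may replace $P_j$ by $\nabla P_j$ on the left. The conjuncts other than $Z$ are persistent, so we obtain
\begin{equation}\label{eq:sf}
M_i^*\wedge\bigwedge_j(y_j^-\vee\nabla P_j)\to\nabla P_i .
\end{equation}

\step{The classical step.} Let $D_j$ be the assertion $([y_j^+]\leftrightarrow c_j)\wedge([y_j^-]\leftrightarrow\neg c_j)$. We establish~\eqref{eq:sf} for every $i$, together with the assertions of Lemma~\ref{lem:root}. We claim that they tautologically imply
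\begin{equation}\label{eq:red}
([S_t]\to[Z])\vee\bigvee_{j=1}^m\neg D_j .
\end{equation}
If not, we have an assignment with $|b|=t$, $b\notin Q$, $b\le c$ and $R(b,c)$, in which every $D_j$ is true. Then~\eqref{eq:sf} gives $M_i(c)\le c_i$. So for each $i$ with $c_i=0$ there is $a\in U$ with $a\ge c$, $Q^{[t]}(a)=1$ and $a_i=0$. These are at most $m$ vectors, and their meet is $c$. As in the proof of Lemma~\ref{lem:step}, they have weight greater than $t$ and lie in $Q$. Thus $b\in Q$, a contradiction. We have therefore established~\eqref{eq:red}.

\step{Reduction.} The variable $y_m$ does not occur in $Z$, so substitution for it commutes with $\Fin_Z$. In~\eqref{eq:red} it occurs only in $D_m$. We can establish $[\top\Rightarrow\top]$, $[\bot\Rightarrow\bot]$ and $\neg[\top\Rightarrow\bot]$. Given these, substituting $\top$ for $y_m$ turns $D_m$ into $c_m$, and substituting $\bot$ turns it into $\neg c_m$. By Lemma~\ref{lem:rules}(a), the two instances establish~\eqref{eq:red} without $\neg D_m$. After $m$ such rounds $[S_t]\to[Z]$ is established, and Lemma~\ref{lem:rules}(c) completes the stage.
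\end{proof}

\section{Short Extended Frege Proofs Yield Local Search Algorithms}\label{sec:pls}

We now drop~\eqref{H} and ask what follows from short proofs. Let $\PLSpoly$ be the class of languages that reduce non-uniformly to polynomial local search~\cite{JPY88}. For each input length, such a language has polynomial-size circuits which, given the input, recognise feasible solutions, produce an initial one, compute the value and a neighbour of a solution, and read the answer off any local optimum. We have $\Ppoly\subseteq\PLSpoly\subseteq\NP/\mathsf{poly}$.

\begin{thm}\label{thm:pls}
Let $L$ be a bounded branching logic. If $L$-\EF\ simulates $L$-\SF, then $\PSPACE\subseteq\PLSpoly$.
\end{thm}

We use a variant of the tautologies behind the separation in~\cite{Jer23}. The passage from a recursion to local search follows Harsha, Mitropolsky and Rosen~\cite{HMR23}.

\begin{proof}
On inputs $x$ of a fixed length, a $\PSPACE$ language is defined by a prenex QBF of polynomial size, with quantified variables $y_1,\dots,y_\ell$ and matrix $\psi(x,y)$.

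\step{The tautologies.} Let $\Yes_\ell$ and $\No_\ell$ be the negation normal forms of $\psi$ and $\neg\psi$, with literals $z$ and $\neg z$ replaced by $z^+$ and $z^-$. If $y_j$ is existential, put
\[
\Yes_{j-1}=(y_j^+\Rightarrow\Yes_j)\vee(y_j^-\Rightarrow\Yes_j),\qquad
\No_{j-1}=(y_j^+\Rightarrow\No_j)\wedge(y_j^-\Rightarrow\No_j).
\]
If $y_j$ is universal, exchange $\vee$ and $\wedge$. Let $\Delta_j$ be the conjunction of $z^+\vee z^-$ over the variables $z$ among $x,y_1,\dots,y_j$.

The circuits $\Delta_j\to\Yes_j\vee\No_j$ have \SF\ proofs of polynomial size. For $j=\ell$, use induction on $\psi$. To pass from $j$ to $j-1$, substitute $\top$ for $y_j$. By induction on gates, $y_j^+$ implies that any circuit is equivalent to its instance with $\top$ for $y_j$. This gives
\[
\Delta_{j-1}\to(y_j^+\Rightarrow\Yes_j)\vee(y_j^+\Rightarrow\No_j).
\]
Substituting $\bot$ gives the same for $y_j^-$, and distributivity completes the step.

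By assumption, $\Delta_0\to\Yes_0\vee\No_0$ then has an \EF\ proof $\pi$ of polynomial size. We may assume that $\pi$ contains only the variables $x,y$, and we identify subcircuits that unfold to the same formula.

\step{States.} A \emph{state} assigns truth values to the subcircuits of $\pi$. It is \emph{sound} if the following hold.
\begin{enumerate}
\item It respects modus ponens and the truth tables of $\wedge,\vee,\top,\bot$, and in the modal case also that of $\to$.
\item For each axiom instance in $\pi$, its values on the instances of the subformulas of the axiom scheme agree with the values of those subformulas at a root of some $L$-model.
\item It makes every line of $\pi$ true.
\end{enumerate}
Soundness can be checked in polynomial time, since the second condition is a lookup in a fixed finite table.

Take at most two sound states $s_i$ and an assignment $v$ to the variables. In the intuitionistic case we require that $v\le s_i$ on variables. We \emph{combine} them into a state $s$ by applying the Kripke clauses to a new point with valuation $v$. This point is irreflexive over \lgc{GL} and reflexive otherwise. Explicitly, in the modal case $s(\Box A)=\bigwedge_i(s_i(A)\wedge s_i(\Box A))$, with the extra conjunct $s(A)$ for a reflexive point. In both cases
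\begin{equation}\label{eq:comb}
s(A\Rightarrow B)=(\neg s(A)\vee s(B))\wedge\bigwedge_is_i(A\Rightarrow B),
\end{equation}
and in the intuitionistic case this is the defining clause.

The state $s$ is sound. The first condition holds by construction. For the second, place a new root below the witnessing models of the $s_i$, and value the variables of the scheme as $s$ values their instances. In the intuitionistic case this valuation is upward closed, because $s\le s_i$ by induction on circuits. Since $k\ge2$ we get an $L$-model, and by induction on subformulas its root agrees with $s$. The third condition follows by induction along $\pi$. Axioms are true by the second condition, and modus ponens is respected. If $\Box A$ is inferred from $A$, then both are true in each $s_i$ and $A$ is true in $s$, so $\Box A$ is true in $s$.

\step{Good states.} Fix an input $x$. For $u\in\{0,1\}^j$, let $v_u$ assign the input to $x$, the bits of $u$ to $y_1,\dots,y_j$, and $0$ to the remaining variables. A state is \emph{good for $u$} if it is sound, agrees with $v_u$, gives $z^+$ and $z^-$ the values $v_u(z)$ and $\neg v_u(z)$ for all $z$ among $x,y_1,\dots,y_j$, and does not make both $\Yes_j$ and $\No_j$ true.

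If $|u|=\ell$, combining $v_u$ with no states gives a good state for $u$. If $|u|=j-1$, combining $v_u$ with good states for $u0$ and $u1$ gives a good state for $u$. Indeed, the literals are correct by~\eqref{eq:comb}. If $\Yes_{j-1}$ and $\No_{j-1}$ were both true, then for one of the two signs both $y_j^\pm\Rightarrow\Yes_j$ and $y_j^\pm\Rightarrow\No_j$ would be true. By~\eqref{eq:comb}, the corresponding child would make both $\Yes_j$ and $\No_j$ true.

A good state for the empty string $\varepsilon$ satisfies $\Delta_0$ and the last line of $\pi$. So it makes exactly one of $\Yes_0$ and $\No_0$ true. We claim that this is always the correct answer. Let $s^*$ be obtained by combining states over the whole binary tree. By~\eqref{eq:comb} and induction from the leaves, $\Yes_j$ can be true at $u$ only if the QBF restricted by $u$ is true, and $\No_j$ only if it is false. So $s^*$ is correct. Suppose that another good state $s$ for $\varepsilon$ gave the opposite answer, and combine $v_\varepsilon$ with $s$ and $s^*$. The result is sound and satisfies $\Delta_0$. By~\eqref{eq:comb} it makes both $\Yes_0$ and $\No_0$ false, which contradicts the last line of $\pi$.

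\step{Local search.} There are two kinds of feasible solution. The first is a good state for $\varepsilon$, with value $2^\ell$. The second is a string $u\in\{0,1\}^\ell$ together with a good state for $u_1\dots u_{i-1}0$ for each $i$ with $u_i=1$. Its value is $u$, read in binary. The initial solution is $0^\ell$.

To find the neighbour of a solution of the second kind, compute a good state for $u$. While the current node is a right child, combine its state with the stored state of its sibling and move to the parent. If this reaches $\varepsilon$, output the resulting state. Otherwise it stops at a node $u_1\dots u_{i-1}0$. Store the state found there and pass to the string $u_1\dots u_{i-1}10\dots0$. In either case the value increases. So every local optimum is a good state for $\varepsilon$, and it reveals the answer for $x$.
\end{proof}

\begin{cor}\label{cor:chain}
Let $L$ be a bounded branching logic. Each of the following statements implies the next.
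\begin{enumerate}
\item $\PSPACE\not\subseteq\PLSpoly$.
\item $L$-\EF\ does not simulate $L$-\SF.
\item $L$-\EF\ is not p-bounded.
\item $\PSPACE\not\subseteq\Ppoly$, or \lgc{CPC}-\EF\ is not p-bounded.
\end{enumerate}
Moreover, the third statement holds if \lgc{CPC}-\EF\ is not p-bounded.
\end{cor}

\begin{proof}
The three implications are Theorem~\ref{thm:pls}, the definition of p-boundedness, and Theorem~\ref{thm:ef}. For the last claim, a modal proof of a classical tautology becomes a classical proof when $\Box$ is interpreted in a one-point frame of $L$. If $\varphi$ is a classical tautology, then $\neg\neg\varphi\in\lgc{T}_k$ by Glivenko's theorem, and any $\lgc{T}_k$ proof of it is classically valid.
\end{proof}

\section{Conclusion}

Among the basic transitive logics, the known \EF\ lower bounds already reach as far as they can without progress on classical problems. Bounding the branching, or adding substitution, produces systems whose lower bounds would carry over to \eFregeRed. In both cases the reason is that circuits for a winning region can be verified classically and then brought into the logic by a few fixed principles.

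Corollary~\ref{cor:chain} is not an equivalence. For a bounded branching logic, a lower bound on $L$-\EF\ lies between two statements that differ only in having $\PLSpoly$ or $\Ppoly$, and we do not know whether it is equivalent to either. Our proofs also rely on the simple way in which models of the basic logics are built from the root. It remains open how far they extend to other finitely axiomatised logics of bounded branching.

\end{document}
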